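# Even cycle decompositions of line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 2-connected Eulerian line graph other than $K_5$ is strongly even cycle decomposable: each of its subdivisions with an even number of edges decomposes into cycles of even length. This proves Markström's 2012 conjecture on line graphs of cubic graphs and its generalisation to $r$-graphs by Diko and Mazák. It also answers a question of Máčajová and Mazák. The proof uses a ring exchange, resembling that of Jooken, Seamone and Zamfirescu, to control the parities of the cycles arising from a cycle double cover.

## 1. Introduction

An *even cycle decomposition* (ECD) of a graph is a partition of its edges into cycles of even length. A graph is *strongly even cycle decomposable* if every subdivision of it with an even number of edges has an ECD.

Seymour [15] proved that 2-connected Eulerian planar graphs have this property, and Zhang [17] extended this to graphs with no $K_5$ minor. Huynh, King, Oum and Verdian-Rizi [5] settled the case of cographs. The graph $K_5$ has no ECD, and Rizzi [14] found infinitely many 4-connected Eulerian graphs of even size without one.

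Three problems have been posed for line graphs.

1. Markström [10, Conjecture 3.1] conjectured that the line graph of every 2-connected cubic graph has an ECD.
2. Máčajová and Mazák [9] asked whether these line graphs are strongly even cycle decomposable.
3. Diko and Mazák [1] conjectured that, for $r\ge3$, the line graph of every simple $r$-graph has an ECD. An *$r$-graph* is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd size.

Markström proved his conjecture for 3-edge-colourable graphs and for certain graphs of oddness 2. Liu, You and Cui [8] proved it for oddness at most 4. Máčajová and Mazák [9] derived it from the Petersen colouring conjecture, which has since been disproved [3, 13]. Diko and Mazák [1] verified it for cyclically 4-edge-connected snarks of girth at least 5 up to order 38, and record it as open.

We settle all three problems. Here a line graph means the line graph of a simple graph.

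**Theorem 1.** *Every 2-connected Eulerian line graph other than $K_5$ is strongly even cycle decomposable.*

**Corollary 2.**

(a) *A line graph has an ECD if and only if all its degrees are even, every block has an even number of edges, and no block is $K_5$.*

(b) *The line graph of every 2-connected cubic graph is strongly even cycle decomposable and has an ECD.*

(c) *For $r\ge3$, the line graph of every simple $r$-graph has an ECD.*

**Method.** A *cycle double cover* (CDC) is a family of cycles containing every edge exactly twice. Every bridgeless graph has one, by a recent theorem of OpenAI [11, 12]. A CDC of a cubic graph gives a cycle decomposition of its line graph, but with no control of parity.

Jooken, Seamone and Zamfirescu [7, Proposition 1 and Theorem 4] modify a CDC by rerouting its cycles alternately around an even ring. To make a CDC of a planar cubic graph small, they decompose along small cuts and perform one such exchange.

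Our way of changing parities resembles this scheme. We delete every second edge of an even cycle and take a CDC of what remains. The deleted edges become detours in the line graph, and these detours can be exchanged around the ring (Lemma 5). One ring is enough, because the freedom it gives spreads through the whole graph (Lemmas 6 and 7). In the planar case the ring comes from a face. Lemma 8 supplies one without an embedding. Section 7 reduces arbitrary degrees to degree three.

## 2. Preliminaries

Graphs are finite and loopless, and may have parallel edges. A cycle is a connected 2-regular graph, possibly of length two. A *cut* is the set $\delta(Y)$ of edges leaving a nonempty proper vertex subset $Y$. A *theta* is a union of three internally disjoint paths with the same two ends. Every theta contains a cycle of even length.

**Signs.** A *signature* of a graph $\Gamma$ is a map $\sigma:E(\Gamma)\to\mathbb F_2$. The *sign* $\sigma(J)$ of a subgraph $J$ is the sum of $\sigma$ over its edges. We call $J$ *positive* if $\sigma(J)=0$ and *negative* otherwise. A *positive decomposition* is a partition of the edges into positive cycles. Recording the parities of subdivided edges shows that $\Gamma$ is strongly even cycle decomposable exactly when it has a positive decomposition for every signature with $\sigma(\Gamma)=0$.

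**Half-edges.** We allow a graph $G$ to carry half-edges, each incident with one vertex. They are ignored in degrees, cuts, cycles and connectivity. Let $E(v)$ be the set of edges and half-edges at $v$.

The vertices of $L(G)$ are the edges and half-edges of $G$. Its edge set is the disjoint union of the edge sets of complete graphs $T_v$ on $E(v)$, one for each $v\in V(G)$. For a simple graph without half-edges this is the usual line graph.

Call $G$ *admissible* if it is 2-edge-connected, has at least two vertices, and satisfies $|E(v)|=3$ for all $v$. Thus every vertex has degree 3, or has degree 2 and one half-edge. Most of the paper is devoted to the following case.

**Theorem 3.** *If $G$ is admissible and $\sigma(L(G))=0$, then $L(G)$ has a positive decomposition.*

We use these known results.

**Theorem A** (Seymour [15]; see also [5, Theorem 1.1]). *Every loopless 2-connected Eulerian planar graph is strongly even cycle decomposable.*

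**Theorem B** ([5], a case of the theorem on cographs). *For odd $n\ge3$ with $n\ne5$, the graph $K_n$ is strongly even cycle decomposable.*

**Theorem C** (Fleischner [2, Lemma III.26]). *If $v$ has degree at least 4 in a 2-edge-connected graph, then some two edges at $v$ can be moved from $v$ to one new vertex so that the graph remains 2-edge-connected.*

**Theorem D** (Tutte, Nash-Williams; see [12]). *A graph has $k$ edge-disjoint spanning trees if every partition of its vertices into $p$ parts has at least $k(p-1)$ crossing edges.*

**Theorem E** (OpenAI [11]; see [4, 12]). *Let $\mu$ be a nowhere-zero $\mathbb F_2^3$-flow on a cubic graph. There are two-element sets $P_e\subseteq\mathbb F_2^3$, with the elements of $P_e$ summing to $\mu(e)$, such that for every $s$ the subgraph $\{e:s\in P_e\}$ has only even degrees.*

Since Theorem E is recent, we recall its proof, following [12].

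*Proof.* If $e,e',e''$ are the edges at $v$, put $c_{v,e}=\mu(e')$. This is well defined modulo $\mu(e)$. It suffices to find vectors $x_v$ with
$$x_u+c_{u,e}\equiv x_v+c_{v,e}\pmod{\mu(e)}\qquad\text{for every } e=uv,$$
because we can then take $P_e=x_v+\{\mu(e'),\mu(e'')\}$. By linear duality, the system is solvable if $\sum_v\sum_{e\ni v}\eta(e)\cdot c_{v,e}=0$ for every $\mathbb F_2^3$-flow $\eta$ with $\eta(e)\cdot\mu(e)=0$ on all edges.

At a vertex $v$, the $3\times3$ matrix $(\eta(e)\cdot\mu(e'))$ has zero diagonal and zero row and column sums. So its off-diagonal entries have a common value, which equals the inner sum at $v$. If this value is 1, all three values of $\eta$ at $v$ are nonzero. If it is 0, they lie in a one-dimensional space and sum to zero, so an even number of them are nonzero. The inner sum is therefore the parity of the degree of $v$ in the support of $\eta$, and the double sum vanishes. ∎

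**Lemma 4.** *Every 2-edge-connected graph $H$ of maximum degree at most 3 has a CDC. If $a,b$ are distinct edges and $\{a,b\}$ is not a cut, the CDC can be chosen to have a member containing $a$ but not $b$.*

*Proof.* If $H$ is a cycle, take it twice. In this case any two edges form a cut. Otherwise, suppressing the vertices of degree 2 gives a loopless cubic graph, so the conclusion of Theorem E holds for every nowhere-zero $\mathbb F_2^3$-flow on $H$. Such a flow exists by Jaeger's theorem [6]. Splitting the eight subgraphs into cycles gives a CDC. If $\mu(a)\ne\mu(b)$, then $P_a\ne P_b$, and the second assertion follows.

To find such a flow we adapt Jaeger's argument, temporarily allowing loops and larger degrees. If $\{e,e'\}$ is a cut, we may assume $e\notin\{a,b\}$ and contract $e$. This creates no new cut, and a nowhere-zero flow of the contracted graph extends by $\mu(e)=\mu(e')$. So we may assume that every cut has at least three edges.

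Double every edge of $H-b$. A partition into $p\ge2$ parts then has at least $3p-2$ crossing edges. By Theorem D, $H-b$ has spanning trees $F_1,F_2,F_3$ with no edge in all three. Say $a\notin F_1$. Any assignment of values in $\mathbb F_2$ to the edges outside $F_i$ extends to a flow $\mu_i$ on $H$. Use the value 1 throughout, except that $\mu_1(b)=0$. Then $\mu=(\mu_1,\mu_2,\mu_3)$ is nowhere zero and $\mu(a)\ne\mu(b)$. ∎

## 3. Detours and the ring exchange

Let $G$ be admissible, with $\sigma(L(G))=0$. Call a vertex $v$ of $G$ positive or negative according to the sign of the triangle $T_v$.

Let $S$ be a matching whose edges join vertices of degree 3, and suppose that $H=G-S$ is 2-edge-connected. Let $U$ be the set of vertices of degree 2 in $H$. For $u\in U$, let $s(u)$ be the member of $E(u)$ that is not an edge of $H$.

Fix a CDC $\mathcal C$ of $H$, regarded as an indexed family, and call its members *faces*. For an edge of $H$ or a vertex of $U$, say $x$, let $\Lambda(x)$ be the set of the two faces through $x$.

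A *choice* on $A\subseteq U$ is a map $\varphi$ with $\varphi(u)\in\Lambda(u)$ for all $u\in A$. It is *proper* if $\varphi(u)\ne\varphi(v)$ whenever $uv\in S$ and $u,v\in A$. Its *weight* is $\sum_{u\in A}\varphi(u)$, taken in the $\mathbb F_2$-vector space with basis $\mathcal C$.

A choice $\varphi$ on $U$ turns each face $C$ into a closed walk $\widehat C$ of $L(G)$ that visits the edges of $C$ in order. Where $C$ passes through a vertex $v$ along edges $e,f$, the walk uses:

- the detour $e\,s(v)\,f$ in $T_v$, if $v\in U$ and $\varphi(v)=C$;
- the edge $ef$ of $T_v$, otherwise.

At a vertex of degree 3 in $H$, each pair of edges lies on exactly one face. At a vertex of $U$, one face takes the detour and the other takes the direct edge. Hence the walks $\widehat C$ partition the edges of $L(G)$. If $\varphi$ is proper, they are cycles.

Let $\sigma_0(C)$ be the sign of the walk along $C$ with no detours. If all vertices of $U$ are negative, then
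$$\sigma(\widehat C)=\sigma_0(C)+|\varphi^{-1}(C)|\pmod 2.\tag{1}$$

Call $A\subseteq U$ *flexible* if no edge of $S$ has exactly one end in $A$, and every choice on $A$ has the same weight as some proper choice on $A$.

**Lemma 5 (ring exchange).** *Let $D=x_1y_1x_2y_2\cdots x_ky_k$ be a cycle of $G$ with $x_iy_i\in E(H)$ and $y_ix_{i+1}\in S$ for all $i$, with indices modulo $k$. If the sets $\Lambda_i=\Lambda(x_iy_i)$ are not all equal, then $V(D)$ is flexible.*

*Proof.* We have $\Lambda(x_i)=\Lambda(y_i)=\Lambda_i$. The contribution of $x_i$ and $y_i$ to the weight depends only on whether they receive the same face. Renumber so that $\Lambda_1\ne\Lambda_k$.

Given a choice $\varphi$, define $\psi$ successively around $D$. Start with $\psi(x_1)\in\Lambda_1\setminus\Lambda_k$. Choose $\psi(y_i)$ so that $\psi(y_i)=\psi(x_i)$ exactly when $\varphi(y_i)=\varphi(x_i)$. For $i<k$, choose $\psi(x_{i+1})\in\Lambda_{i+1}\setminus\{\psi(y_i)\}$. At the end $\psi(y_k)\in\Lambda_k$, so $\psi(y_k)\ne\psi(x_1)$. Thus $\psi$ is proper and has the same weight as $\varphi$. ∎

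**Lemma 6.**

(a) *Let $A$ be flexible, and let $uv\in S$ with $u,v\notin A$. If $u$ lies on no cycle of $H-A$, then $A\cup\{u,v\}$ is flexible.*

(b) *If $U$ is flexible, all its vertices are negative, and $H-U$ has no cycle, then $L(G)$ has a positive decomposition.*

*Proof.* Let $\lambda(x)$ be the sum of the two basis vectors in $\Lambda(x)$. For $A\subseteq U$, let $\langle A\rangle$ be the span of $\{\lambda(u):u\in A\}$. The weights of the choices on $A$ form a coset of $\langle A\rangle$. We claim that
$$\lambda(e)\in\langle A\rangle\quad\text{for every edge $e$ of $H$ on no cycle of }H-A.\tag{2}$$

Form an auxiliary graph on $\mathcal C$ by joining the two faces at each vertex of $A$. Let $\mathcal K$ be a component containing a face through $e$. The symmetric difference of the faces in $\mathcal K$ has only even degrees and has no edge incident with $A$. It therefore avoids $e$, so both faces through $e$ belong to $\mathcal K$. Summing along a path between them proves (2).

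(a) Applying (2) to an edge of $H$ at $u$ gives $\lambda(u)\in\langle A\rangle$. Take any choice on $A\cup\{u,v\}$. If $u$ and $v$ receive the same face, change the face at $u$, and restore the total weight by changing the choice on $A$. Then replace the choice on $A$ by a proper one of the same weight.

(b) By (2), $\langle U\rangle$ contains $\lambda(e)$ for every edge $e$ of $H$. The graph $H$ is connected, and any two adjacent edges lie on a common face. Hence $\langle U\rangle$ consists of all vectors with coordinate sum zero.

Summing (1) over all faces gives $\sum_C\sigma_0(C)\equiv|U|\pmod 2$. So the vector $(\sigma_0(C))_{C\in\mathcal C}$ is the weight of a choice on $U$, and hence of a proper choice. For this choice, (1) shows that every $\widehat C$ is positive. ∎

## 4. Spreading flexibility

We next show how to delete edges so that Lemma 6 applies. We need the following condition on $G$.

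$(*)$ *No edge joining two vertices of degree 3 lies in a cut of size two.*

**Lemma 7.** *Let $G$ be admissible and satisfy $(*)$. Let $H_0$ be a 2-edge-connected spanning subgraph whose set $U_0$ of vertices of degree 2 is nonempty. Then there are $m\ge0$ and 2-edge-connected graphs $H_i=H_{i-1}-u_iv_i$, for $1\le i\le m$, such that, with $U_i=U_{i-1}\cup\{u_i,v_i\}$:*

(i) *$u_i,v_i\notin U_{i-1}$, and $u_i$ lies on no cycle of $H_i-U_{i-1}$;*

(ii) *$H_m-U_m$ has no cycle.*

*Moreover, suppose that $a,b$ are distinct edges of $H_0$, each with an end in $U_0$, and that $\{a,b\}$ is not a cut of $H_0$. Then we can ensure that it is not a cut of $H_m$.*

*Proof.* Suppose that $H=H_i$ and $U=U_i$ have been constructed and that $H-U$ has a cycle. Let $X$ be a maximal 2-edge-connected subgraph of $H-U$ containing a cycle. Its vertices have degree 3 in $H$. Call a vertex of $X$ a *gate* if it has degree 2 in $X$. Call an edge of $X$ *usable* if it is incident with a gate and lies in no cut of size two of $H$.

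If $uv$ is usable and $u$ is a gate, then $H-uv$ is 2-edge-connected. Every cycle of $H-U$ through $u$ lies in $X$, and so contains $uv$. Thus deleting $uv$ satisfies (i).

We show that there are at least two usable edges. A gate exists because $H$ is connected and $U\ne\emptyset$. If no edge of $X$ lies in a cut of size two, both edges of $X$ at a gate are usable.

Otherwise, call $Y\subseteq V(H)$ a *shore* if $\delta_H(Y)$ consists of two edges of $X$. A cut of size two that meets $E(X)$ is contained in $E(X)$, since each edge of $X$ lies on a cycle of $X$. So shores exist. The complement of a shore is a shore, so there are two disjoint minimal shores. It suffices to find a usable edge inside each minimal shore $Y$.

First, $Y$ contains a gate. If it did not, all edges of $G$ incident with $Y\cap V(X)$ would lie in $X$. Then $\delta_G(Y\cap V(X))=\delta_H(Y)$, contrary to $(*)$.

Let $u\in Y$ be a gate. Some edge $g$ of $X$ at $u$ has both ends in $Y$. Otherwise the two edges of $X$ at $u$ form $\delta_H(Y)$, and the third edge at $u$ is a bridge of $H$.

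Suppose that $g$ lies in a cut $\delta_H(Z)$ of size two. Then $Z$ is a shore. Replacing $Z$ by its complement if necessary, assume $Y\cup Z\ne V(H)$. The ends of $g$ show that $\emptyset\ne Y\cap Z\subsetneq Y$. By submodularity,
$$|\delta_H(Y\cap Z)|+|\delta_H(Y\cup Z)|\le4,$$
so both terms equal 2. Since $\delta_H(Y\cap Z)\subseteq\delta_H(Y)\cup\delta_H(Z)$, the set $Y\cap Z$ is a smaller shore. This contradiction shows that $g$ is usable.

Finally, let $g,g'$ be distinct usable edges, and suppose that $\{a,b\}$ is not a cut of $H$. Neither $a$ nor $b$ lies in $X$. If $\{a,b\}$ were a cut of both $H-g$ and $H-g'$, then $\{a,b,g\}$ and $\{a,b,g'\}$ would be cuts of $H$. Their symmetric difference $\{g,g'\}$ would also be a cut, which is impossible. So one of $g,g'$ can be deleted as required. Repeat until (ii) holds. ∎

## 5. Finding a ring

A *ring* in a cubic graph $G$ is a pair $(D,S)$ in which $D$ is a cycle of even length with $V(D)\ne V(G)$, the set $S$ is a perfect matching of $D$, and $G-S$ is bridgeless. We do not require $G-S$ to be connected.

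**Lemma 8.** *Every 3-edge-connected cubic graph $G$ with at least six vertices has a ring.*

The proof maximises a connected set avoiding a cycle, a device familiar from work on non-separating cycles [16].

*Proof.* The graph $G$ is simple and 3-connected. We use induction on its order.

Suppose first that $G$ has a triangle. Contract it to a vertex $z$, obtaining a 3-edge-connected cubic graph $G'$. If $G'=K_4$, then $G$ is the triangular prism. Take a 4-cycle for $D$ and its two triangle edges for $S$. Then $G-S$ is a theta.

Otherwise $G'$ has a ring $(D',S')$. If $z\notin V(D')$, this is also a ring of $G$. If $z\in V(D')$, name the triangle $pqr$ so that the edge of $S'$ at $z$ ends at $p$ and the other edge of $D'$ at $z$ ends at $q$. Route $D$ along $prq$, and put $S=S'\cup\{rq\}$. Then $G-S$ is a subdivision of $G'-S'$, so $(D,S)$ is a ring.

Now assume that $G$ is triangle-free. Consider pairs of vertex sets $\emptyset\ne W\subseteq K$ such that

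- $G[W]$ is connected and bridgeless (a single vertex is allowed),
- $G[K]$ is connected, and
- $G-K$ contains a cycle of even length.

Such pairs exist: for any vertex $w$, the graph $G-w$ is 2-connected and is not a cycle, so it contains a theta. Choose a pair with $|W|$ maximum and, subject to this, $|K|$ maximum.

Put $R=G-K$ and let $D$ be an even cycle of $R$. Call a vertex of $R$ *attached* if it has a neighbour in $K$. By the maximality of $K$,
$$\text{every attached vertex lies on every even cycle of }R.\tag{3}$$
Fix an attached vertex $z$. Then $z\in V(D)$, and $R-z$ contains no even cycle and hence no theta.

*Step 1: $R$ consists of $D$ and at most one chord. The ends of a chord divide $D$ into two arcs of even length.*

A component of $R-V(D)$ has no attached vertex, so it sends at least three edges to the path $D-z$. This gives a theta in $R-z$. Hence $V(R)=V(D)$.

Each chord spans a subpath of $D-z$. This subpath has even length, since $R-z$ has no even cycle. Two such subpaths share no edge, since $R-z$ has no theta. In particular, no interior vertex of such a subpath is an end of a chord, so all these interior vertices are attached. If there were two chords, replacing both subpaths by their chords would turn $D$ into an even cycle violating (3). This proves Step 1.

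For either perfect matching $S$ of $D$, call the components of $R-S$ its *links*. They are single edges, except that a chord $pq$ lies in a link $p'pqq'$. Since the two $p$–$q$ arcs have even length, $p'$ and $q'$ lie in the interiors of different arcs. The attached vertices of a link are exactly its two ends. Consequently $G-S$ is connected, and all its bridges lie in $G[K]$.

*Step 2: $S$ can be chosen so that some edge leaving $W$ lies on a cycle of $G-S$.*

Call a component of $(G-E(R))-W$ a *branch* if it has an edge to $W$. If some branch has two edges to $W$, either matching works.

Otherwise there are at least three branches, and each contains an attached vertex because $G$ is bridgeless. Every attached vertex lies in a branch because $G[K]$ is connected. Join two attached vertices whenever they are the ends of a link of either matching. By the description of the links, the resulting graph is connected. So some link has its ends in different branches, and we choose the corresponding matching $S$. This proves Step 2.

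*Step 3: for this $S$, the graph $G-S$ is bridgeless.*

Let $W'$ be the vertex set of the 2-edge-connected component of $G-S$ containing $W$. By Step 2, $|W'|>|W|$. The maximality of $W$ shows that $G-W'$ has no even cycle.

Suppose that $G-S$ has a bridge. Then it has a 2-edge-connected component $Y$, disjoint from $W'$, that is incident with exactly one bridge. The end $x$ of this bridge in $Y$ belongs to $K$. The graph $Y$ has edges, has maximum degree at most 3, and contains no theta. So $Y$ is a cycle.

Vertices of $K$ have degree 3 in $G-S$, so $x$ is the only vertex of $K$ on $Y$. Thus $Y-x$ is a link. Since $G$ is triangle-free, $D$ has a chord $pq$ and $Y$ is the pentagon $xp'pqq'$.

The $p$–$q$ arc of $D$ through $p'$ has length at least 4. Let $I$ be the set of its interior vertices other than $p'$. Then $|I|\ge2$, and every vertex of $I$ has a neighbour in $K\setminus\{x\}$. Also, $x$ is a leaf of $G[K]$ and $x\notin W$. Hence
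$$K'=(K\setminus\{x\})\cup I$$
induces a connected graph, contains $W$, and is larger than $K$. But $Y$ and the other $p$–$q$ arc form a theta in $G-K'$. This contradicts the maximality of $K$.

Since $K\ne\emptyset$, the pair $(D,S)$ is a ring. ∎

## 6. Proof of Theorem 3

Choose a counterexample $(G,\sigma)$ with the fewest vertices of degree 3 and, subject to this, the fewest vertices. In each smaller admissible graph below, every vertex of degree 2 is given one half-edge.

**Claim 1.** *Every vertex of degree 2 is negative.*

Suppose that $v$ is a positive vertex of degree 2, with edges $e,f$. If $G$ has only two vertices, its two triangles form a positive decomposition. Otherwise, suppressing $v$ gives an admissible graph $G'$.

The two $e$–$f$ paths in $T_v$ have the same sign. Adding 1 to the signs of all four edges of $L(G)$ at $e$ changes neither the sign of a cycle nor the total sign. So we may assume that both paths are positive.

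The graph $L(G')$ arises by deleting the edges of $T_v$ and the half-edge at $v$, and identifying $e$ with $f$. It has a positive decomposition by minimality. When $e$ and $f$ are separated again, the two cycles through the identified vertex either both remain cycles or both become $e$–$f$ paths. In the first case, add $T_v$ to the decomposition. In the second, close the two paths with the two paths of $T_v$. Either way $L(G)$ has a positive decomposition, a contradiction.

**Claim 2.** *$G$ satisfies $(*)$.*

Otherwise there is a set $Y$ with $\delta(Y)=\{e,f\}$ such that both $Y$ and its complement contain a vertex of degree 3. Choose $Y$ minimal. Then $G[Y]$ is connected and has at least two vertices. A bridge of $G[Y]$ would divide $Y$ into two sets with two leaving edges each, contradicting minimality. So $G[Y]$ is admissible, with $e,f$ among its half-edges, and
$$L_Y:=\bigcup_{v\in Y}T_v=L(G[Y]).$$

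First replace the complement of $Y$ by a path of one or two negative vertices of degree 2, choosing their number so that the total sign is zero. By minimality, the resulting line graph has a positive decomposition. The only cycles within the new part are its negative triangles. So every member that uses an edge of the new part crosses it from $e$ to $f$, and there are exactly two such members. Hence $L_Y$ decomposes into positive cycles and two $e$–$f$ paths $P,Q$.

Next, in $G$, contract $Y$ to a vertex $y$ of degree 2. Give the two $e$–$f$ paths of $T_y$ the signs $\sigma(P)$ and $\sigma(Q)$. The total sign is zero, so minimality again gives a positive decomposition.

If $T_y$ is one of its members, then $\sigma(L_Y)=0$. Replace $T_y$ by a positive decomposition of $L_Y$, which exists by minimality. Otherwise the two paths of $T_y$ lie in different members. Replace them by $P$ and $Q$, and add the remaining positive cycles of $L_Y$. Both cases give a contradiction.

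**Claim 3.** *If an edge $uv$ joins two vertices of degree 3, then $u$ and $v$ are negative.*

Suppose that $u$ is positive. By Claim 2, $G-uv$ is admissible, with new half-edges $h_u,h_v$. Take a positive decomposition of its line graph. If $h_u$ and $h_v$ lie in different members, identifying them gives a positive decomposition of $L(G)$.

Suppose instead that one member $C$ contains both. Let $e,f$ be the other edges at $u$. Since $C\ne T_u$, the edge $ef$ of $T_u$ lies in another member $C'$. Exchange the paths $e\,h_u\,f$ and $ef$ between $C$ and $C'$. These paths have the same sign, so we obtain a positive decomposition in which $h_u$ and $h_v$ lie in different members. This proves the claim.

We now distinguish two cases.

**Case 1: $G$ has a vertex of degree 2.**

Apply Lemma 7 with $H_0=G$. Put $H=H_m$, let $S$ be the set of deleted edges, and take any CDC of $H$. No edge of $S$ meets $U_0$, so $U_0$ is flexible. Since $H\subseteq H_i$, Lemma 6(a) shows successively that $U_1,\dots,U_m$ are flexible. All vertices of $U_m$ are negative by Claims 1 and 3. Lemma 6(b) gives a positive decomposition, a contradiction.

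**Case 2: $G$ is cubic.**

By Claims 2 and 3, $G$ is 3-edge-connected and all its vertices are negative.

Suppose that $G$ has two vertices $u,v$. Then $L(G)$ is a triangle with every edge doubled. If its three 2-cycles are positive, they form a positive decomposition. Otherwise, exchanging the two edges of a negative 2-cycle between $T_u$ and $T_v$ gives two positive triangles.

Suppose that $G=K_4$. If $\sigma_0(C)=0$ for all four triangles $C$ of $G$, use the construction of Section 3 with these faces and $S=\emptyset$. Otherwise write $V(G)=\{x,y,u,v\}$ with $\sigma_0(xyu)=1$. Take $S=\{uv\}$ and the faces $xyu$, $xyv$, $xuyv$. Put $\varphi(u)=xyu$. Both values of $\varphi(v)$ are proper, and one of them makes the cycle arising from $xyv$ positive. The cycle arising from $xyu$ is positive by (1). The third is positive because the total sign is zero.

So $G$ has at least six vertices, and Lemma 8 gives a ring $(D,S_0)$. Put
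$$H_0=G-S_0,\qquad N=E(D)\setminus S_0,\qquad k=|N|\ge2.$$

Suppose that $H_0$ is disconnected, and let $V_1,\dots,V_r$ be the vertex sets of its components. In each component the vertices of degree 2 are paired by $N$, and the number of vertices of degree 3 is even. So each $|V_j|$ is even. Each $G[V_j]$ is admissible, and its line graph has sign zero. These line graphs partition the edges of $L(G)$, so minimality gives a contradiction.

Thus $H_0$ is 2-edge-connected. Fix $a\in N$. We claim that $\{a,b\}$ is not a cut of $H_0$ for some $b\in N\setminus\{a\}$. Otherwise the other $k-1$ edges of $N$ are bridges of the connected graph $H_0-a$, and so $H_0-N$ has $k$ components. At least two edges of the matching $N$ leave each component. Each component therefore contains at least two, and hence exactly two, of the $2k$ vertices of $D$. But $G-V(D)$ is nonempty, and any component of it has at least three neighbours on $D$. These lie in one component of $H_0-N$, a contradiction.

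Apply Lemma 7 to $H_0$, $U_0=V(D)$ and the edges $a,b$. By Lemma 4, $H=H_m$ has a CDC with $\Lambda(a)\ne\Lambda(b)$. Put $S=E(G)\setminus E(H)$. By Lemma 5, $U_0$ is flexible. Lemma 6(a) then shows that $U_m$ is flexible, and Lemma 6(b) gives a positive decomposition. This contradiction proves Theorem 3. ∎

## 7. Arbitrary degrees

**Proposition 9.** *Let $G$ be 2-edge-connected with at least two vertices. Suppose that either all $|E(v)|$ are odd, or all are even and there are no half-edges. Then $L(G)$ is strongly even cycle decomposable.*

*Proof.* Let $\sigma(L(G))=0$. We use induction on $\sum_v\max\{|E(v)|-3,0\}$. If this sum is zero, then either $G$ is admissible and Theorem 3 applies, or $L(G)$ is a cycle.

Otherwise take $v$ with $|E(v)|\ge4$. We construct a graph $G'$ with one new vertex $w$.

- If $v$ has degree at least 4, move two edges $e,f$ from $v$ to $w$ as in Theorem C. If $|E(v)|$ is odd, give $w$ a new half-edge $h$. Put $Z=E(v)\setminus\{e,f\}$.
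- If $v$ has degree at most 3, then it has a half-edge. So $|E(v)|$ is odd, and $v$ has two half-edges $f,h$. Move $f$ and one edge $e$ from $v$ to $w$, and turn $h$ into an edge $vw$. Ignoring half-edges, this just subdivides an edge. Put $Z=E(v)\setminus\{e,f,h\}$.

Here $E(v)$ refers to $G$. In both cases $|Z|\ge2$, and $G'$ satisfies the hypotheses with a smaller sum.

Let $B$ be the complete bipartite subgraph of $T_v$ between $\{e,f\}$ and $Z$. Define subgraphs $J\subseteq L(G)$ and $J'\subseteq L(G')$ as follows.

- If $|Z|$ is odd, then $h$ is a new half-edge. Let $J=B$, and let $J'$ be the path $ehf$ of $T_w$.
- If $|Z|$ is even, let $J$ be $B$ together with the edge $ef$ of $T_v$, and let $J'$ be the edge $ef$ of $T_w$.

In either case $L(G')$ arises from $L(G)$ by replacing the edges of $J$ with the path $J'$. Give $J'$ the sign $\sigma(J)$. By induction, $L(G')$ has a positive decomposition. One member is $J'\cup P$, where $P$ is an $e$–$f$ path in $L(G)-E(J)$.

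The graph $J\cup P$ is Eulerian and has sign zero. It is 2-connected, because $J$ is 2-connected and $P$ adds ears to it. Deleting $e$ and $f$ from it leaves a disjoint union of paths. So, apart from parallel edges, it is a subgraph of the join of $K_2$ and a path, and is therefore planar. By Theorem A it has a positive decomposition. Substituting this for the member $J'\cup P$ completes the proof. ∎

*Proof of Theorem 1.* Write the graph as $L(F)$ with $F$ simple and connected. If $F$ is a star, apply Theorem B. Otherwise delete the leaves of $F$ and keep their edges as half-edges. The resulting graph $G$ has at least two vertices, and $L(G)=L(F)$.

A bridge of $G$ would be a cut vertex of $L(F)$, so $G$ is 2-edge-connected. Since $L(F)$ is Eulerian, all degrees in $F$ have the same parity, and this parity is odd if $F$ has a leaf. So Proposition 9 applies. ∎

*Proof of Corollary 2.* A graph has an ECD exactly when all its blocks do. The blocks of a line graph are line graphs. If all degrees are even, every block with an edge is 2-connected and Eulerian. The graph $K_5$ has no ECD, because it has ten edges and all its even cycles have length four. This proves (a).

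Every component of an $r$-graph has even order. It also has no bridge, since a side $X$ of a bridge would have $r|X|-1$ even and hence $|X|$ odd. So for (b) and (c) it suffices to consider a simple 2-edge-connected $r$-regular graph of even order $n$, with $r\ge3$. Its line graph is 2-connected and Eulerian, has at least six vertices, and has $n\binom r2$ edges, an even number. Theorem 1 applies. ∎

## 8. Two remarks

**Corollary 2(b) implies the cycle double cover theorem.** Take a 2-connected cubic graph $G$, and insert two copies of $K_4$ minus an edge in series into each edge. In the line graph of the result, give sign 1 to the part belonging to each copy, and sign 0 to all other edges. No such part decomposes into positive cycles by itself. So in a positive decomposition exactly two cycles cross each part, and the crossing cycles project to a CDC of $G$. An input of the strength of the cycle double cover theorem is therefore unavoidable.

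**Theorem 1 does not extend to claw-free graphs.** Take two copies of $K_5-xy$, and join corresponding vertices of degree 3 by two edges (compare the $K_5$ gadgets in [10]). The result is 2-connected, 4-regular and claw-free, with 20 edges. In an ECD, the nine edges of one copy would split into an $x$–$y$ path and some 4-cycles. The path would have length 1, 5 or 9, which is impossible.

## References

1. A. Diko and J. Mazák, Even cycle decompositions of small regular graphs, arXiv:2611.41240.
2. H. Fleischner, *Eulerian Graphs and Related Topics*, Part 1, Vol. 1, North-Holland, 1990.
3. J. Goedgebeur, J. Jooken, E. Máčajová, D. Mattiolo, G. Mazzuoccolo and N. Ulyanov, Disproving the Petersen Coloring Conjecture: theoretical analysis and an infinite family of counterexamples, arXiv:2608.10028.
4. R. Hušek and R. Šámal, Exponentially many circuit double covers, arXiv:2607.24724.
5. T. Huynh, A. D. King, S. Oum and M. Verdian-Rizi, Strongly even-cycle decomposable graphs, *J. Graph Theory* 84 (2017); arXiv:1209.0160.
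6. F. Jaeger, Flows and generalized coloring theorems in graphs, *J. Combin. Theory Ser. B* 26 (1979).
7. J. Jooken, B. Seamone and C. T. Zamfirescu, Counting small cycle double covers, arXiv:2506.10604.
8. W. Liu, H. You and Q. Cui, On even cycle decompositions of line graphs of cubic graphs, *Discrete Math.* 343 (2020).
9. E. Máčajová and J. Mazák, On even cycle decompositions of 4-regular line graphs, *Discrete Math.* 313 (2013).
10. K. Markström, Even cycle decompositions of 4-regular graphs and line graphs, *Discrete Math.* 312 (2012).
11. OpenAI, A proof of the cycle double cover conjecture, preprint, July 2026.
12. S. Oum, A proof of the cycle double cover conjecture by OpenAI: an exposition, arXiv:2607.16356.
13. B. Putman, A 112-vertex counterexample to the Petersen Coloring Conjecture, arXiv:2608.10012.
14. R. Rizzi, On 4-connected graphs without even cycle decompositions, *Discrete Math.* 234 (2001).
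15. P. D. Seymour, Even circuits in planar graphs, *J. Combin. Theory Ser. B* 31 (1981).
16. C. Thomassen and B. Toft, Non-separating induced cycles in graphs, *J. Combin. Theory Ser. B* 31 (1981).
17. C.-Q. Zhang, On even circuit decompositions of Eulerian graphs, *J. Graph Theory* 18 (1994).
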